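\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Spec}{{\rm Spec}}
\begin{document}
\title[Symmetric differentials on base spaces]{Symmetric
differentials on base spaces as integrals along fibres}
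\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a smooth family $f:V\to U$ of $n$-dimensional complex
projective manifolds, i.e.\ a smooth projective morphism with
connected fibres, whose base is the complement of a reduced normal
crossing divisor $S$ in a projective manifold $Y$. Its variation
$\Var(f)$ is the least transcendence degree over $\C$ of a subfield
of $\overline{\C(Y)}$ over which the geometric generic fibre $F$ has
a birational model. E.~Viehweg and K.~Zuo found that variation of the
fibres produces symmetric differentials on the base. All the
restrictions on $U$ obtained in \cite{V-Z} go back to the following
statement.

\begin{theorem}[\cite{V-Z}, 1.4; see \ref{main}]\label{VZ}
Suppose that $\Var(f)>0$.
\begin{enumerate}
\item[i)] For $\omega_{V/U}$ $f$-ample, there are $m>0$ and an
invertible subsheaf $\sA$ of $S^m(\Omega^1_Y(\log S))$ with
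$\kappa(\sA)\geq\Var(f)$.
\item[ii)] For $\omega_{V/U}$ $f$-ample and $\Var(f)=\dim(Y)$, one of
the sheaves $S^m(\Omega^1_Y(\log S))$ with $0<m\leq n$ has a big
subsheaf.
\item[iii)] For $\omega_{V/U}$ $f$-semi-ample and $\Var(f)=\dim(Y)$,
one of the sheaves $S^m(\Omega^1_Y(\log S))$ with $m>0$ has a big
subsheaf.
\item[iv)] In the situation of iii), one of the sheaves
$\psi^*S^m(\Omega^1_Y(\log S))$ with $0<m\leq n$ has a big subsheaf,
for a suitable non-singular finite covering $\psi:Y'\to Y$.
\end{enumerate}
\end{theorem}

In \cite{V-Z} the condition $\Var(f)>0$ appears in the sentence
introducing the theorem. It cannot be dropped, since i) fails for a
constant family over ${\mathbb P}^1$. The aim of this note is a
shorter and more elementary proof of all four parts. It allows one to
take $\psi={\rm id}$, so ii), iii) and iv) become a single statement.

The original proof starts with Kawamata's positivity theorem
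\cite{Kaw}, and refines it by means of multiplier ideals and weak
semi-stable reduction. It then compares a Higgs bundle built from $f$
with the canonical extension of the variation of Hodge structures of a
cyclic covering. It ends with the negativity of kernels of Higgs
fields \cite{Zuo}, which rests on the curvature of the Hodge metric
and on its behaviour at the boundary.

M.~Popa and C.~Schnell \cite{P-S} treated families of maximal
variation whose fibres have good minimal models, using Hodge modules
and the extension \cite{P-W} of the negativity theorem. B.~Taji
\cite{Taj1} showed that one can compare the two Higgs bundles by just
pulling back forms. This is the most direct of the earlier arguments
known to us, and the one closest to ours. It still needs canonical
extensions and the negativity theorem. Versions of i) for more general
fibres are in \cite{W-W} and \cite{Taj2}. For canonically polarized or
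Calabi-Yau families of maximal variation, B.~Berndtsson, M.~P\u{a}un
and X.~Wang \cite{BPW} avoid the covering. They prove a curvature
formula for higher direct images instead, and they extend the
resulting metrics across the singular fibres.\\

We will write down the symmetric differentials directly, as integrals
along fibres. Kawamata's theorem remains the starting point. Beyond it
we use from Hodge theory only the classical results on projective
manifolds, in particular the hard Lefschetz theorem, and Deligne's
mixed Hodge structure on the complement of a normal crossing divisor.
No Hodge bundle is extended across a singular fibre, and no metric is
chosen. We do not need the negativity theorem, Hodge modules,
multiplier ideals, semi-stable reduction or moduli schemes, and no
statement of \cite{V-Z} is used.

Several ideas are borrowed. Taking a root of a pluricanonical form and
following its Kodaira-Spencer iterates up to the last non-zero one is
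the strategy of \cite{V-Z}, as is the reduction of i) to a family of
maximal variation. That an arbitrary section will do, and that pulling
back forms suffices, we take from \cite{P-S} and \cite{Taj1}. Lemma
\ref{lift} is Deligne's degeneration argument \cite{Del1} (see
\cite{Ara} for a related application to sheaves of forms). Getting
positivity from a bound which is uniform for all fibre powers is
Viehweg's method \cite{Vie1}, used also in \cite{Kol} and \cite{Sch}.
What seems to be new is the construction of cohomology classes from a
small real simplex in \ref{extend}, and the bound for the poles in
\ref{poles}. These two replace the analysis of degenerating Hodge
structures.

Sections \ref{sec.hodge} and \ref{sec.max} contain the proof of ii),
iii) and iv). Section \ref{sec.gen} is only needed for i).

\section{Differential forms on base spaces}\label{sec.forms}

We first fix the positivity notions, and state the theorem in the form
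in which it will be shown. Symmetric powers of torsion free sheaves
are always replaced by their reflexive hulls.

\begin{definition}\label{big}
Let $\sF\neq 0$ be a torsion free coherent sheaf on $Y$, and let $\sH$
be ample and invertible. One calls $\sF$
\begin{enumerate}
\item[a)] generically generated, if its global sections span it on a
dense open set.
\item[b)] weakly positive, if there is a dense open set on which $\sF$
is locally free and on which, for every $\alpha>0$, one of the sheaves
$S^{\alpha\beta}(\sF)\otimes\sH^\beta$ with $\beta>0$ is spanned by
global sections.
\item[c)] big, if $S^r(\sF)\otimes\sH^{-1}$ is weakly positive for
some $r>0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $f:V\to U=Y\setminus S$ be as above, with $\Var(f)>0$.
\begin{enumerate}
\item[a)] Assume that $\omega_F$ is semi-ample and that
$\Var(f)=\dim(Y)$. Then for some $0<m\leq n$ there is a non-zero
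subsheaf $\sP$ of $S^m(\Omega^1_Y(\log S))$ with the following
property. For each invertible sheaf $\sH$ on $Y$ there is some $r>0$
with $S^r(\sP)\otimes\sH^{-1}$ generically generated.
\item[b)] Assume that $\omega_F$ is ample. Then some positive
symmetric power of $\Omega^1_Y(\log S)$ has an invertible subsheaf
$\sA$ with $\kappa(\sA)\geq\Var(f)$.
\end{enumerate}
\end{theorem}

Generically generated sheaves are weakly positive. Hence $\sP$ is big,
and a) implies \ref{VZ}, ii), iii) and iv). Part b) is \ref{VZ}, i).

\begin{notations}\label{not}
Put $d=\dim(Y)$ and $\Omega=\Omega^1_Y(\log S)$. We regard
$S^m(\Omega)$ as a direct factor of $\Omega^{\otimes m}$. Locally free
sheaves and divisors on a base space keep their names when pulled
back.

a) Extend $f$ to a morphism $f:X\to Y$ of projective manifolds, with
$\Delta=(f^*S)_{\rm red}$ a simple normal crossing divisor. By generic
smoothness of the strata of $\Delta$ over $S$, there is an open set
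$Y^\circ\subset Y$, with complement of codimension at least two, over
which $f$ is flat and
$$
\Omega^1_{X/Y}(\log\Delta)=\Omega^1_X(\log\Delta)/f^*\Omega
$$
is locally free. The index ${}^\circ$ will always denote the preimage
of $Y^\circ$. On $X^\circ$ we have the invertible sheaf
$$
\sL=\Omega^n_{X/Y}(\log\Delta)=
\omega_X(\Delta)\otimes\omega_Y(S)^{-1}.
$$
A holomorphic section over $Y^\circ$ of a locally free sheaf on $Y$
extends to $Y$, and hence is algebraic.

b) Let $g:Z\to Y$ be a surjective morphism of projective manifolds,
with $Z$ of pure dimension $N+d$. Neither $Z$ nor the fibres have to
be connected. For $\sE$ locally free, one has over each open subset of
$Y$ the integral along the fibres
\begin{equation}\label{int}
\int:H^N(Z,\Omega_Z^{N+b}\otimes\sE)\longrightarrow
H^0(Y,\Omega^b_Y\otimes\sE).
\end{equation}
Indeed, the direct image of a Dolbeault representative is a
$\bar\partial$-closed current of type $(b,0)$, hence a holomorphic
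form. Here $g$ may have arbitrary singular fibres.

c) Let $Y_0\subset Y$ be a dense affine open set, with
$Z_0=g^{-1}(Y_0)$ smooth over $Y_0$. Let $\sI$ be the ideal generated
by $g^*\Omega^1_{Y_0}$ in the exterior algebra
$\Omega^\bullet_{Z_0}$. Then
\begin{equation}\label{nil}
\sI^a/\sI^{a+1}=\Omega^a_Y\otimes\Omega^{\bullet-a}_{Z/Y}
\mbox{ \ \ \ and \ \ \ }\sI^{d+1}=0.
\end{equation}
The extension $\Omega^\bullet_{Z_0}/\sI^2$ of $\Omega^\bullet_{Z/Y}$
by $\sI/\sI^2$, tensored with a locally free sheaf $\sE$ on $Z_0$, has
the edge morphisms
$$
\theta:H^q(Z_0,\Omega^p_{Z/Y}\otimes\sE)\longrightarrow
H^{q+1}(Z_0,\Omega^{p-1}_{Z/Y}\otimes\Omega^1_Y\otimes\sE).
$$
Their iterates will be written $\theta^m$. The same definition, with
logarithmic forms, applies to $X^\circ\to Y^\circ$. These maps are
functorial in $\sE$, and they commute with the pullback of forms.

d) $Z^{(r)}$ denotes any non-singular projective compactification of
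the $r$-fold product $Z_0^r=Z_0\times_{Y_0}\cdots\times_{Y_0}Z_0$ for
which the projections extend to morphisms $pr_i:Z^{(r)}\to Z$. For a
cohomology class $u$ of forms on $Z_0$ we write
$u^{\boxtimes r}=pr_1^*u\cup\cdots\cup pr_r^*u$. Here forms are
multiplied by the wedge product, and coefficients by the tensor
product.
\end{notations}

\noindent{\bf Outline of the proof of \ref{main}.}
In case a), Kawamata's theorem gives a section of some $\sL^\nu$ which
vanishes over a very ample divisor $A$. Its $\nu$-th root is a
relative $n$-form $\sigma$ on a covering $Z$ of $X$. The last non-zero
iterate $\theta^m(\sigma)$ has coefficients in $S^m(\Omega)$, and over
$Y_0$ it lifts to a class $u$ of absolute forms. The sections we are
looking for are the integrals
$$
\int\xi\cup u^{\boxtimes r},
$$
where $\xi$ runs through the classes of complementary degree on
$Z^{(r)}$. By \ref{span} there are enough such $\xi$ with poles
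bounded by $(d+1)A$, whatever $r$ is.

Each factor $u$ is the sum of a term divisible by $\sigma$ and of a
correction term. The correction term may have poles, but it lies in
$\sI$. By (\ref{nil}) it occurs at most $d$ times in a non-zero
product. So the poles of the integrals stay bounded, whereas their
zeros along $A$ grow like $r/\nu$.

For b) we take $\sigma$ and $\xi$ from a family over a base of
dimension $\Var(f)$, and we apply the same bound to their pullbacks.

\section{Lifting and extension of cohomology classes}\label{sec.hodge}

In this section $g:Z\to Y$ and $Y_0$ are as in \ref{not}, b) and c),
with $N=n$ and $d>0$, and $A$ is a very ample divisor on $Y$. The
family $f$ plays no role. Recall that over $Y_0$ the sheaves
$R^qg_*\Omega^p_{Z/Y}$ are locally free, with fibres
$H^q(Z_y,\Omega^p_{Z_y})$ for $Z_y=g^{-1}(y)$.

\begin{lemma}\label{lift}
Let $c\in H^q(Z_0,\Omega^p_{Z/Y})$.
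\begin{enumerate}
\item[i)] The class $\theta^m(c)$ has coefficients in
$S^m(\Omega^1_Y)$.
\item[ii)] If $\theta(c)=0$, then $c$ lifts to
$H^q(Z_0,\Omega^p_Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $\sI$ define a spectral sequence converging to
$\bigoplus_{p,q}H^q(Z_0,\Omega^p_Z)$. We index it by the degree $a$
on the base and the total degree $j$ on the fibres. Since $Y_0$ is
affine,
$$
E_1^{a,j}=\bigoplus_{p+q=j}
H^0(Y_0,\Omega^a_Y\otimes R^qg_*\Omega^p_{Z/Y}),\qquad
d_s:E_s^{a,j}\to E_s^{a+s,j-s+1}.
$$
The map $d_1$ is $\theta$, followed by the wedge product on $Y$. So
$d_1\circ d_1=0$ says that $\theta^2$ is symmetric, and i) follows.

Let $\ell$ be the cup product with the Chern class in
$H^1(Z,\Omega^1_Z)$ of an ample sheaf. It commutes with the $d_s$. By
the hard Lefschetz theorem on the fibres,
$\ell^i:E_1^{a,n-i}\to E_1^{a,n+i}$ is bijective for $i\geq 0$. As
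$d_1$ preserves $j$, the same holds on $E_2$.

Let $s\geq 2$, and assume by induction that $E_s=E_2$. Then $E_s$ is
generated, as a $\C[\ell]$-module, by elements $x\in E_s^{a,n-i}$ with
$i\geq 0$ and $\ell^{i+1}x=0$. For those,
$d_sx\in E_s^{a+s,n-(i+s-1)}$ is killed by $\ell^{i+1}$, hence by the
injective map $\ell^{i+s-1}$. So $d_s=0$. We find
${\rm Ker}(\theta)=E_2^{0,\bullet}=E_\infty^{0,\bullet}$, which is
ii).
\end{proof}

For $y\in Y_0$ let $\beta$ be a generator of the fibre of
$\omega_Y((d+1)A)$ at $y$. The wedge product with $\beta$ kills $\sI$,
so it defines a map
$$
\Omega^p_{Z_y}\longrightarrow\Omega_Z^{p+d}((d+1)A)|_{Z_y}.
$$
For $p=n$ and $q=0$ the next lemma says that $g_*\omega_Z((d+1)A)$ is
generated over $Y_0$ by global sections, a consequence of Koll\'ar's
vanishing theorem \cite{Kol}.

\begin{lemma}\label{extend}
For each $\gamma\in H^q(Z_y,\Omega^p_{Z_y})$ there is a class
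$$
\xi\in H^q(Z,\Omega_Z^{p+d}((d+1)A))
$$
whose restriction to $Z_y$ is $\beta\wedge\gamma$.
\end{lemma}

\begin{proof}
Let $s_0$ be a general section of $\sO_Y(A)$, and let $s_1,\ldots,s_d$
be general among the sections vanishing at $y$. The functions
$x_i=s_i/s_0$ are coordinates on a small ball around $y$, over which
$g$ is differentiably trivial. For a small general real number
$\epsilon>0$ let $H$ be the zero divisor of
$$
s_1\cdots s_d\cdot(s_1+\cdots+s_d-\epsilon s_0).
$$
Then $\Gamma=g^*H$ is a reduced normal crossing divisor. In fact, with
$s_0$ as the last factor this follows from Bertini's theorem outside
of $Z_y$, and from the smoothness of $g$ along $Z_y$. It is an open
condition in the pencil spanned by $s_0$ and $s_1+\cdots+s_d$.

We claim that the iterated residue along $x_1=\cdots=x_d=0$,
$$
{\rm Res}:H^{j+d}(Z\setminus\Gamma,\C)\longrightarrow H^j(Z_y,\C),
$$
is surjective for all $j$. Consider, inside the ball, the open simplex
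and the torus
$$
\Sigma=\{x_i\in\R_{>0},\ x_1+\cdots+x_d<\epsilon\},\qquad
\Theta=\{|x_1|=\cdots=|x_d|=\epsilon/(2d)\}.
$$
Up to a non-zero constant, ${\rm Res}$ is the restriction to
$g^{-1}(\Theta)\simeq Z_y\times\Theta$, followed by integration over
$\Theta$. The boundary of $\Sigma$ lies in $H$. Hence
$g^{-1}(\Sigma)\simeq Z_y\times\Sigma$ is a closed oriented
submanifold of $Z\setminus\Gamma$, of real codimension $d$, and it has
a Gysin map
$$
H^j(Z_y,\C)=H^j(Z_y\times\Sigma,\C)\longrightarrow
H^{j+d}(Z\setminus\Gamma,\C).
$$
Since $\Sigma$ and $\Theta$ meet transversally in exactly one point,
the composite of this map with ${\rm Res}$ is a non-zero multiple of
the identity. This proves the claim.

By \cite{Del2}, 3.1.5, 3.2.5 and 3.2.13, the group
$H^{p+q+d}(Z\setminus\Gamma,\C)$ carries a mixed Hodge structure with
${\rm Gr}_F^{p+d}=H^q(Z,\Omega_Z^{p+d}(\log\Gamma))$, and ${\rm Res}$
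is a morphism of mixed Hodge structures of type $(-d,-d)$. Such
morphisms are strict for the Hodge filtration (\cite{Del2}, 2.3.5).
Therefore
$$
{\rm Res}:H^q(Z,\Omega_Z^{p+d}(\log\Gamma))\longrightarrow
H^q(Z_y,\Omega^p_{Z_y})
$$
is surjective as well. Multiplication with the equation of $H$ maps
$\Omega_Z^{p+d}(\log\Gamma)$ to $\Omega_Z^{p+d}((d+1)A)$. For a local
logarithmic form $\zeta$ one has
$$
(x_1\cdots x_d\cdot\zeta)|_{Z_y}=
dx_1\wedge\cdots\wedge dx_d\wedge{\rm Res}(\zeta).
$$
So a constant multiple of the image of a class with residue $\gamma$
will do.
\end{proof}

\begin{proposition}\label{span}
Let $0\neq\sigma\in H^0(Z_0,\Omega^n_{Z/Y})$, and let $0\leq m\leq n$
be maximal with $\theta^m(\sigma)\neq 0$. After shrinking $Y_0$, there
are a non-zero subbundle $\sP_0$ of $S^m(\Omega^1_{Y_0})$ and a
lifting
$$
u\in H^m(Z_0,\Omega_Z^{n-m}\otimes\sP_0)
$$
of $\theta^m(\sigma)$, such that for all $r>0$ the integrals
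\begin{equation}\label{sections}
\int\xi\cup u^{\boxtimes r},\mbox{ \ \ for \ \ }
\xi\in H^{r(n-m)}\big(Z^{(r)},\Omega^{rm+d}_{Z^{(r)}}((d+1)A)\big),
\end{equation}
generate $\omega_Y((d+1)A)\otimes\sP_0^{\otimes r}$ over $Y_0$.
\end{proposition}

\begin{proof}
For $Y_0$ small enough we can write
$\theta^m(\sigma)=\sum_jc_j\otimes p_j$, with sections $c_j$ of
$R^mg_*\Omega^{n-m}_{Z/Y}$ and $p_j$ of $S^m(\Omega^1_Y)$, both
systems being linearly independent at each point. Let $\sP_0$ be
spanned by the $p_j$. From $\theta^{m+1}(\sigma)=0$ one gets
$\theta(c_j)=0$. By \ref{lift} each $c_j$ has a lifting $u_j$, and we
put $u=\sum_ju_j\otimes p_j$.

Given $y\in Y_0$, Serre duality provides classes
$\gamma_i\in H^{n-m}(Z_y,\Omega^m_{Z_y})$ with
$\int_{Z_y}\gamma_i\cup c_j(y)=\delta_{ij}$. Apply \ref{extend} to
$Z^{(r)}\to Y$ and to
$$
\gamma=pr_1^*\gamma_{i_1}\cup\cdots\cup pr_r^*\gamma_{i_r}.
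$$
Since $\beta$ kills $\sI$, the value at $y$ of the corresponding
integral (\ref{sections}) involves the $u_j$ only through the
$c_j(y)$. By Fubini's theorem it is
$\pm\beta\otimes p_{i_1}(y)\otimes\cdots\otimes p_{i_r}(y)$.
\end{proof}

\section{Orders of poles and the proof of \ref{main}, a)}
\label{sec.max}

We return to $f:X\to Y$. The variation enters through the following
theorem, which is the only positivity result we quote. Its deduction
from the positivity of $\det(f_*\omega^\nu_{X/Y})$ follows Viehweg
\cite{Vie1}, \cite{Vie2}.

\begin{theorem}[Kawamata, \cite{Kaw}, 1.1 and 1.2]\label{kaw}
Let $f':X'\to Y'$ be a surjective morphism of projective manifolds
with connected fibres. Assume that the geometric generic fibre $F$ has
a good minimal model, for example that $\omega_F$ is semi-ample. Then
$$
\kappa(X',\omega_{X'/Y'})\geq\kappa(F)+\Var(f').
$$
\end{theorem}

\begin{lemma}\label{root}
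Assume that $\omega_F$ is semi-ample and that $\Var(f)=d>0$. Let $D$
be an effective divisor on $Y$. Then there are a number $\nu>0$, a
generically finite surjection $\pi:Z\to X$ from a connected projective
manifold, and a non-zero section $\sigma\in H^0(Z^\circ,\pi^*\sL)$,
such that $\sigma^\nu$ is the pullback of a section of $\sL^\nu(-D)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a common multiple of the multiplicities in $f^*S$, and
let $t\in\C(Y)$ have order one along each component of $S$. Choose a
projective manifold $Y'$ over $Y$ with function field
$\C(Y)(t^{1/\mu})$, and a desingularization $X'$ of the main component
of $X\times_YY'$. The morphism $f':X'\to Y'$ has again geometric
generic fibre $F$. By \ref{kaw},
$\kappa(\omega_{X'/Y'})\geq\kappa(F)+d$.

On the other hand, let $H$ be a very general member of a very ample
linear system on $Y'$. The easy addition formula for
${f'}^{-1}(H)\to H$ gives
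$$
h^0({f'}^{-1}(H),\omega^\nu_{X'/Y'})=O(\nu^{\kappa(F)+d-1}).
$$
So $\omega^\nu_{X'/Y'}(-H)$ has a non-zero section for some $\nu>0$.
Taking $H$ sufficiently ample, one finds a non-zero section of
$\omega^\nu_{X'/Y'}(-D)$.

Let $\rho:\tilde X\to X^\circ$ be the normalization of $X^\circ$ in
$\C(X')$. At the generic point of a prime divisor $E$ of $\tilde X$
the varieties $\tilde X$ and $X'$ coincide, and we claim that
$\omega_{X'/Y'}=\rho^*\sL$ there. By flatness the image of $E$ in $Y$
has codimension at most one. If it meets $U$, the claim is base change
for the smooth morphism $V\to U$. Otherwise $\rho(E)$ has, in the
analytic topology, a local equation $x$ with $t=x^a$, where $a$
divides $\mu$. Then $t^{1/\mu}$ is a local equation both for $E$ and
for $f'(E)$. The Hurwitz formula identifies $\rho^*\sL$ with
$\omega_{X'}(E)\otimes{f'}^*\omega_{Y'}(f'(E))^{-1}=\omega_{X'/Y'}$.

Since $\tilde X$ is normal, we obtain a non-zero section of
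$\rho^*(\sL^\nu(-D))$. Taking its norm, and replacing $\nu$ by
$\nu\deg(\rho)$, we find a non-zero section $s$ of $\sL^\nu(-D)$.
Write $s=c\cdot\lambda^\nu$, for a rational section $\lambda$ of
$\sL$ and for $c\in\C(X)$. Let $Z$ be a projective manifold over $X$
with function field $\C(X)(c^{1/\nu})$. The section
$\sigma=c^{1/\nu}\lambda$ is regular on $Z^\circ$, because its
$\nu$-th power is.
\end{proof}

The next estimate will be applied a second time in section
\ref{sec.gen}. So we state it without any condition on $\Var(f)$.

\begin{assumptions}\label{ass}
Let $\pi:Z\to X$ be a generically finite surjection from a connected
projective manifold, let $g=f\circ\pi$, and let $D$ be an effective
divisor on $Y$. Let $\sigma\in H^0(Z^\circ,\pi^*\sL)$ be non-zero,
with $\sigma^\nu$ a section of $\pi^*\sL^\nu(-D)$. Choose $Y_0$ as in
\ref{not}, c), and contained in $Y^\circ\setminus(S\cup D)$. Over
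$Y_0$ we regard $\sigma$ as a relative $n$-form, by means of
$\pi^*\Omega^n_{X/Y}\to\Omega^n_{Z/Y}$. Assume that, for some
$0\leq m\leq n$, the class $\theta^m(\sigma)$ has a lifting
$$
u\in H^m(Z_0,\Omega_Z^{n-m}\otimes\Omega^{\otimes m}).
$$
\end{assumptions}

\begin{proposition}\label{poles}
Under the assumptions \ref{ass} there is a divisor $T$, supported in
$Y\setminus Y_0$, with the following property. For all $\alpha>0$, for
$r=d+\alpha\nu$ and for each choice of $Z^{(r)}$, the class
$u^{\boxtimes r}$ extends to a class in
$$
H^{rm}\big(Z^{(r)\circ},\Omega_{Z^{(r)}}^{r(n-m)}\otimes
\Omega^{\otimes mr}(T-\alpha D)\big).
$$
\end{proposition}

\begin{proof}
On $X^\circ$ apply $\theta^m$ to the section $1$ of
$\Omega^n_{X/Y}(\log\Delta)\otimes\sL^{-1}=\sO_{X^\circ}$. One obtains
$$
\theta^m(1)\in H^m(X^\circ,\Omega^{n-m}_{X/Y}(\log\Delta)\otimes
\sL^{-1}\otimes\Omega^{\otimes m}),
$$
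and by functoriality $\theta^m(\sigma)=\sigma\cdot\pi^*\theta^m(1)$ on
$Z_0$.

Represent $\theta^m(1)$ by a \v{C}ech cocycle for a finite affine open
cover of $X^\circ$, and lift its entries to sections of
$\Omega_X^{n-m}(\log\Delta)\otimes\sL^{-1}\otimes\Omega^{\otimes m}$.
Pull them back to a finite affine open cover of $Z^\circ$ which
refines the preimage of the first one, and multiply them by $\sigma$.
Call the resulting cochain $v$. Over $Y_0$ its image modulo $\sI$ is a
cocycle representing $\theta^m(\sigma)$.

The induced cover of $Z_0$ is again affine. So $u$ is represented by a
cocycle for this cover, and cochains of relative forms lift to
cochains of absolute forms. Changing the representative of $u$ by a
coboundary, we can therefore write it as
$$
v+w,\mbox{ \ \ with the entries of $w$ in \ }
\sI\otimes\Omega^{\otimes m}.
$$
The cochain $w$ has finitely many entries, all of them algebraic.
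Hence their poles are bounded by the pullback of one effective divisor
$T_0$, supported in $Y\setminus Y_0$.

Now $u^{\boxtimes r}$ is represented by the \v{C}ech cup product of
the cocycles $pr_i^*(v+w)$, for the common refinement of the $r$
induced covers of $Z^{(r)\circ}$. Its entries are sums of wedge
products of $r$ factors, the $i$-th one being the pullback under
$pr_i$ of an entry of $v$ or of $w$. By (\ref{nil}), applied to
$Z_0^r\to Y_0$, a non-zero product has at most $d$ factors coming from
$w$, and hence at least $\alpha\nu$ factors coming from $v$. Along
each prime divisor of $Z^{(r)\circ}$ we find:
\begin{enumerate}
\item[i)] The poles of the factors coming from $w$ add up to at most
$dT_0$.
\item[ii)] The zeros of the sections $pr_i^*\sigma$ in the factors
coming from $v$ add up to at least $\alpha D$.
\item[iii)] What remains is a wedge product of pullbacks of
logarithmic forms on $(X,\Delta)$. It is again logarithmic. So it has
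at most a simple pole, and none unless the prime divisor lies over
$S$.
\end{enumerate}
Thus for $T=S+dT_0$ all entries are sections of the sheaf in the
statement. They satisfy the cocycle condition, since they do so over
$Y_0$.
\end{proof}

\begin{proof}[Proof of \ref{main}, a)]
Let $A$ be an effective very ample divisor on $Y$. Choose $Z$ and
$\sigma$ by \ref{root}, for $D=A$. Then choose $m$, $\sP_0$ and $u$ by
\ref{span}, with $Y_0$ so small that \ref{ass} holds. Let $\sP$ be the
saturated subsheaf of $S^m(\Omega)$ which extends $\sP_0$.

Let $r=d+\alpha\nu$. By \ref{poles} and (\ref{int}) the integrals
(\ref{sections}) extend to sections of
$$
\Omega^{\otimes mr}\otimes\sH_\alpha^{-1},\mbox{ \ \ where \ \ }
\sH_\alpha=\omega_Y^{-1}((\alpha-d-1)A-T),
$$
over $Y^\circ$. Outside of a subset of codimension at least two $\sP$
is a subbundle, and there these sections lie in
$\sP^{\otimes r}\otimes\sH_\alpha^{-1}$. By \ref{span} they generate
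this sheaf over $Y_0$. Hence $S^r(\sP)\otimes\sH_\alpha^{-1}$ is
generically generated.

The divisor $T$ does not depend on $\alpha$. So for a given $\sH$ and
for $\alpha\gg0$ the sheaf $\sH_\alpha\otimes\sH^{-1}$ is globally
generated, and $S^r(\sP)\otimes\sH^{-1}$ is generically generated.
Finally $m>0$, for otherwise $\sP=\sO_Y$, and the dual of an ample
sheaf would have a non-zero section.
\end{proof}

\section{Fields of moduli and the proof of \ref{main}, b)}
\label{sec.gen}

From now on $\omega_F$ is ample, $b=\Var(f)>0$ and $k=\C(Y)$. We want
to carry out the construction of section \ref{sec.hodge} over a base
of dimension $b$. Its function field is given by the classical
construction of a field of moduli.

\begin{lemma}\label{field}
There is a field $\C\subset k_0\subset k$, algebraically closed in $k$
and of transcendence degree $b$ over $\C$, such that $F$ is defined
over $\bar k_0$.
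\end{lemma}

\begin{proof}
Choose $\mu$ with $\omega_F^\mu$ very ample. The $\mu$-canonical
embeddings of $F$ form one orbit $O$ of the projective linear group in
a Hilbert scheme over $\bar k$. The closure $\bar O$ has a smallest
field of definition $k_1\supset\C$. Since $O$ has a $k$-rational
point, $k_1\subset k$. Let $k_0$ be the algebraic closure of $k_1$ in
$k$.

The $\bar k_0$-rational points are dense in $\bar O$, so one of them
lies in $O$. Hence $F$ is defined over $\bar k_0$, and $k_0$ has
transcendence degree at least $b$. Conversely, assume that $F$ has a
birational model over an algebraically closed field $K\subset\bar k$.
The $\mu$-canonical image of a non-singular projective such model is a
$K$-rational point of $O$. So $k_0\subset K$, and $k_0$ has
transcendence degree at most $b$.
\end{proof}

Let $B$ be a projective manifold with function field $k_0$, and let
$\varphi:Y\dashrightarrow B$ be the induced map. Blowing up $B$, we
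may assume that the graph of $\varphi$ is flat over $B$ (\cite{R-G},
5.2.2; compare \cite{Vie1}, 7.3). Then the image in $B$ of each prime
divisor of $Y$ has codimension at most one. We remove the
indeterminacy locus of $\varphi$ from $Y^\circ$, and we pull back
divisors from $B$ to $Y$ by taking closures. Fix an effective very
ample divisor $A$ on $B$, and put $D=\varphi^*A$.

\begin{lemma}\label{descend}
There are connected projective manifolds $Z$ and $W$ and surjective
morphisms
$$
X\stackrel{\pi}{\longleftarrow}Z\stackrel{\eta}{\longrightarrow}
W\stackrel{h}{\longrightarrow}B,
$$
with $h\circ\eta=\varphi\circ g$ for $g=f\circ\pi$, such that:
\begin{enumerate}
\item[a)] $\pi$ is generically finite and $\dim(W)=n+b$. For some
$e>0$ and for general $y\in Y$ one has
$\eta_*[Z_y]=e\cdot[W_{\varphi(y)}]$.
\item[b)] There is a regular $n$-form $\tau\neq0$ on the generic fibre
of $h$ whose pullback $\sigma=\eta^*\tau$ lies in
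$H^0(Z^\circ,\pi^*\sL)$. For some $\nu>0$, the power $\sigma^\nu$ is a
section of $\pi^*\sL^\nu(-D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{field}, $F$ is defined over a finite extension of $k_0$.
Spreading out and compactifying, we get a morphism $f_1:X_1\to Y_1$ as
in \ref{not}, a), with $Y_1$ generically finite over $B$, whose
generic fibre becomes isomorphic to $F$ over $\bar k$. Necessarily
$\Var(f_1)=b$. Write $\sL_1$ for the analogue of $\sL$ on $X_1^\circ$.
Applying \ref{root} to $f_1$ and to the pullback of $A$, we obtain
$W\to X_1$ and a form $\tau$, with $\tau^\nu$ the pullback of a
section $s$ of $\sL_1^\nu(-A)$.

Embed $\C(W)$ in an algebraic closure of
$\bar k(F)=\bar k\cdot\C(X_1)=\bar k\cdot\C(X)$. Let $Z$ be a
non-singular projective model of the compositum $\C(X)\cdot\C(W)$
which maps to $X$ and to $W$. This field is finite over $\C(X)$, and
finite of some degree $e$ over $k\cdot\C(W)$. As $k_0$ is
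algebraically closed in $k$, the $n$-dimensional scheme
$W\times_B\Spec(k)$ is integral. So its function field is
$k\cdot\C(W)$, and a) holds.

For b) we have to show that $s$, regarded as a rational relative
pluricanonical form on $Z^\circ$, is a regular section of
$\pi^*\sL^\nu(-D)$. The Stein factorization of $\pi$ is normal. So it
suffices to check this at the generic points of the prime divisors
$E\subset Z^\circ$ for which $\pi(E)$ is a divisor.

Assume first that $E$ dominates $Y$. As a section of $\omega_F^\nu$,
the form $s$ is a linear combination of sections of $\sL^\nu$ on the
generic fibre of $f$. The coefficients are algebraic over $k$, so they
have no poles along $E$.

Otherwise $g(E)$ is a divisor, by the flatness of $f$. By the choice
of $B$, the image of $E$ in $B$ has codimension at most one, and so
has its image in $Y_1$. Hence the generic point of $E$ maps to a point
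of $X_1^\circ$. Near this point $\sL_1$ is generated by the class of a
form
$$
\lambda=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n},
\mbox{ \ \ with \ \ }z_i\in\C(X_1)^*,
$$
and $s=c\cdot\lambda^\nu$ for a local section $c$ of $\sO_{X_1}(-A)$.
On $Z$ the form $\lambda$ has at most a logarithmic pole along $E$. By
the Hurwitz formula it lies in $\pi^*\Omega^n_X(\log\pi(E))$. The
image of $\Omega^n_X(\log\pi(E))$ in the rational relative $n$-forms
is $\sL$. For $\pi(E)\subset\Delta$ this is the definition of $\sL$.
In the other case $f$ is smooth at the generic point of $\pi(E)$, so
$\pi(E)$ has a local equation $t\in k$, and $dt/t$ is zero as a
relative form. Thus $\lambda$ defines a local section of $\pi^*\sL$,
and $s$ one of $\pi^*\sL^\nu(-D)$.
\end{proof}

\begin{proof}[Proof of \ref{main}, b)]
Apply \ref{span} to $h:W\to B$ and $\tau$. We obtain $m$, $\sP_0$ and
$u$ over an affine open set $B_0\subset B\setminus A$, on which we may
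assume $\omega_B$ to be generated by a rational form $\beta$. Choose a
small affine open set $Y_0\subset\varphi^{-1}(B_0)$. Pulling back both
the forms and the coefficients, we get a lifting $\eta^*u$ of
$\theta^m(\sigma)$. So the assumptions \ref{ass} hold, and \ref{poles}
provides a divisor $T$.

Let $r=d+\alpha\nu$. Choose $Z^{(r)}$ in such a way that $\eta$
induces a morphism $Z^{(r)}\to W^{(r)}$, again denoted by $\eta$. The
multiplication map $\sP_0^{\otimes r}\to S^{mr}(\Omega^1_{B_0})$ is
non-zero. Hence by \ref{span} there is a class
$$
\xi\in H^{r(n-m)}\big(W^{(r)},\Omega^{rm+b}_{W^{(r)}}((b+1)A)\big)
\mbox{ \ \ with \ \ }\int\xi\cup u^{\boxtimes r}=\beta\otimes p,
$$
where $p$ is a section of $\sP_0^{\otimes r}$ with non-zero image in
$S^{mr}(\Omega^1_{B_0})$. By \ref{descend}, a), one has over $Y_0$
$$
\int\eta^*\xi\cup(\eta^*u)^{\boxtimes r}=
e^r\cdot\varphi^*\beta\otimes\varphi^*p.
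$$
By \ref{poles} and (\ref{int}) the left hand side extends to a global
section of
$$
\Omega^b_Y\otimes\Omega^{\otimes mr}(T+(b+1-\alpha)D).
$$
The rational form $\varphi^*\beta$ is non-zero and independent of
$\alpha$. Therefore $\varphi^*p$ is a section of
$\Omega^{\otimes mr}(T'-\alpha D)$, for an effective divisor $T'$
independent of $\alpha$.

Moreover $\varphi^*p$ is regular on $\varphi^{-1}(B_0)$, an open set
which does not meet $D$. So we may leave out all the components of
$T'$ meeting $\varphi^{-1}(B_0)$. The others map to $B\setminus B_0$.
Hence $T'\leq\varphi^*C$, for a divisor $C$ on $B$ independent of
$\alpha$. The image of $\varphi^*p$ in the symmetric power now defines
an injection
$$
\sA=\sO_Y(\varphi^*(\alpha A-C))\longrightarrow S^{mr}(\Omega).
$$
For $\alpha\gg0$ the divisor $\alpha A-C$ is ample on $B$, and
$\kappa(\sA)\geq b=\Var(f)$. In particular $\sA$ is not a subsheaf of
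$\sO_Y$, and $mr>0$.
\end{proof}

\begin{remark}
The semi-ampleness of $\omega_F$ was only used in order to apply
\ref{kaw}. So \ref{main}, a), with the bound $m\leq n$, holds whenever
$F$ has a good minimal model, which is the generality considered in
\cite{P-S}. The differentials constructed in b) are pulled back from
$B$. That the sheaves of \cite{V-Z} come from the moduli space was
first shown by K.~Jabbusch and S.~Kebekus \cite{J-K}.
\end{remark}

\end{document}
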